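\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\BG}{\mathsf G}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Harmonic analysis on the infinite-dimensional unitary group\\ for all parameters}
\author{Claude}
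\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\Un(\infty)\times\Un(\infty)$ and let $T_{zw}$, $(z,w)\in\C^2$, be Olshanski's generalized regular representations of $G$. For non-integral parameters with $\Re(z+w)>-\frac12$ they were decomposed by Borodin--Olshanski, using a distinguished cyclic vector. This vector is not square integrable for $\Re(z+w)\le-\frac12$, and it is not cyclic if $z$ or $w$ is an integer. We decompose $T_{zw}$ and prove an explicit Plancherel formula for all $(z,w)\in\C^2$. The spectrum is always simple and spherical. For non-integral parameters the Plancherel measure is equivalent to a determinantal measure whose kernel is a finite rank perturbation of the hypergeometric kernel. If one or both parameters are integral there are infinitely many further components, which arise as residues in an analytic continuation.
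\end{abstract}

\section*{Introduction}

The group $\Un(\infty)=\bigcup_N\Un(N)$ has no Haar measure and therefore no regular representation. Building on work of Pickrell \cite{Pi87} and Neretin \cite{Ne02}, Olshanski \cite{Ol03} constructed a substitute. It is a family $T_{zw}$, $(z,w)\in\C^2$, of unitary representations of $G=\Un(\infty)\times\Un(\infty)$, each an inductive limit of the biregular representations on $L^2(\Un(N))$. The \emph{problem of harmonic analysis on $\Un(\infty)$} asks for the decomposition of $T_{zw}$ into irreducible representations.

For $\Re(z+w)>-\frac12$ the functions $\det\big((1+U)^z(1+U^{-1})^w\big)$ are square integrable and define a vector in $T_{zw}$ fixed by the diagonal subgroup $K\subseteq G$. Borodin--Olshanski \cite{BO05} described its spectral measure $P_{zw}$ by a determinantal point process with the \emph{hypergeometric kernel} $\mathcal K_{zw}$. If moreover $z,w\notin\Z$, the vector is cyclic and this solves the problem. Two cases are left open in \cite[\S11]{Ol03}. If $z$ or $w$ is an integer, the vector generates only a proper subrepresentation. If $\Re(z+w)\le-\frac12$, it does not exist at all.

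For integral parameters Osinenko \cite{Os12} found a splitting into blocks with finite-dimensional spectra, parallel to the one of Kerov--Olshanski--Vershik \cite{KOV04} for the infinite symmetric group. The second case has a measure-theoretic analogue, the ergodic decomposition of infinite Pickrell and Hua--Pickrell measures asked for in \cite{BO01}, which was carried out by Bufetov \cite{Bu15} and Qiu \cite{Qi17}. To our knowledge $T_{zw}$ itself has not been decomposed for non-integral parameters with $\Re(z+w)\le-\frac12$, nor when exactly one parameter is integral. In this article we solve the problem for all $(z,w)$.

Our starting point is an idea of Weiske \cite{We21} from the branching problem for $\mathrm O(1,n+1)\supseteq\mathrm O(1,n)$. There, too, a Plancherel formula is first available only on a half plane $\Re\lambda>-\frac12$ of square integrability. Weiske expresses it through holomorphic families of intertwining operators, continues it beyond the half plane, and finds new spectral components as residues at poles of Gamma factors.

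\subsection*{Main results}

The irreducible unitary representations $T^\omega$ of $G$ with a non-zero $K$-fixed vector are called \emph{spherical}. They are indexed by the set $\Omega$ of all $\omega=(\alpha^\pm,\beta^\pm,\delta^\pm)$, where $\alpha^\pm,\beta^\pm$ are non-increasing sequences of non-negative numbers, $\beta_1^++\beta_1^-\le1$, and $\gamma^\pm:=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0$. The point $\omega$ is determined by the function
$$\Phi_\omega(u)=e^{\gamma^+(u-1)+\gamma^-(u^{-1}-1)}\prod_{i\ge1}\frac{1+\beta_i^+(u-1)}{1-\alpha_i^+(u-1)}\,\frac{1+\beta_i^-(u^{-1}-1)}{1-\alpha_i^-(u^{-1}-1)}.$$
Following \cite{BO05}, let $\iota(\omega)$ be the configuration of all points $\pm(\frac12+\alpha_i^\pm)$ and $\pm(\frac12-\beta_i^\pm)$ different from $\pm\frac12$. Put $I=(-\frac12,\frac12)$ and $e_x(u)=1-(x-\frac12)(u-1)$. For real $x\neq\pm\frac12$ define $\omega\sqcup x\in\Omega$ by
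$$\Phi_{\omega\sqcup x}(u)=\Phi_\omega(u)\times\begin{cases}1/e_x(u)&\text{if }x>\frac12,\\ e_x(u)&\text{if }x\in I,\\ u/e_x(u)&\text{if }x<-\frac12.\end{cases}$$
This adds the point $x$ to $\iota(\omega)$. We write $\omega\setminus x$ for the inverse operation, and use both notations for tuples of points. Finally let
$$W_{zw}(x,\omega)=|x-\tfrac12|^{2\Re z}\,|x+\tfrac12|^{2\Re w}\;\Phi_\omega\Big(\frac{x+\frac12}{x-\frac12}\Big)^2,\qquad
A(z,w)=\frac{|\BG(1+z+w)\BG(1+z+\bar w)|^2}{\BG(1+2\Re(z+w))},$$
where $\BG$ is the Barnes function. A pair $(p,q)\in\Z_{\ge0}^2$ is called a \emph{type} for $(z,w)$ if $p=0$ in case $z\notin\Z$ and $q=0$ in case $w\notin\Z$.

\begin{theoremalph}[see Theorem~\ref{thm:planch}]\label{A}
For every $(z,w)\in\C^2$ there are mutually singular $\sigma$-finite measures $M^{pq}_{zw}$ on $\Omega$, indexed by the types, and an explicit unitary equivalence
$$T_{zw}\simeq\bigoplus_{(p,q)}\int_\Omega^\oplus T^\omega\,dM^{pq}_{zw}(\omega).$$
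In particular $T_{zw}$ is multiplicity free and has a cyclic $K$-fixed vector. For $\Re(z+w)>-\frac12$ we have $M^{00}_{zw}=A(z,w)P_{zw}$.
\end{theoremalph}

The next two theorems, proved in Section~\ref{sec:explicit}, compute all these measures in terms of the Borodin--Olshanski measures.

\begin{theoremalph}\label{B}
Let $(z,w)\in\C^2$ and let $k\ge1$ be an integer with $\Re(z+w)+k>-\frac12$.
\begin{enumerate}
\item For every Borel function $\varphi\ge0$ on $\Omega$,
$$\int\varphi\,dM^{00}_{zw}=A(z+k,w)\int\sum_{y}\frac{\varphi(\omega\setminus y)}{\Delta(y)^2\prod_iW_{zw}(y_i,\omega\setminus y)}\,dP_{z+k,w}(\omega),$$
where $y$ runs over the ordered $k$-tuples of different members of $\iota(\omega)\cap I$.
\item Let $z,w\notin\Z$. For almost every $y\in I^k$ the measure $\prod_iW_{zw}(y_i,\omega)\,dM^{00}_{zw}(\omega)$ is finite and equivalent to $M^{00}_{zw}$. If $Q_y$ is its normalization, then
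$$T_{zw}\simeq\int_\Omega^\oplus T^\omega\,dQ_y(\omega),$$
and under $Q_y$ the configuration $\iota(\omega)$ is determinantal with kernel
$$\mathcal K(x,x')-\sum_{i,j=1}^k\mathcal K(x,y_i)\,(B^{-1})_{ij}\,\mathcal K(y_j,x'),\qquad\mathcal K=\mathcal K_{z+k,w},\quad B=[\mathcal K(y_i,y_j)]_{i,j=1}^k.$$
\end{enumerate}
\end{theoremalph}

So each wall $\Re(z+w)=-\frac12,-\frac32,\dots$ is crossed by one more rank one correction of the kernel.

\begin{theoremalph}\label{C}
For every type $(p,q)$, the measure $M^{pq}_{zw}$ is the image under $(x,\omega)\mapsto\omega\sqcup x$ of
$$\frac{\Delta(x)^2}{\prod_{i=1}^{p+q}W_{z+p,w+q}(x_i,\omega)}\,dx\;dM^{00}_{z+p,w+q}(\omega),$$
where $x_1>\dots>x_p>\frac12$ and $-\frac12>x_{p+1}>\dots>x_{p+q}$.
\end{theoremalph}

If both parameters are integral the formula becomes elementary.

\begin{theoremalph}\label{D}
Let $z,w\in\Z$ and $d=z+w+p+q$. If $d<0$ then $M^{pq}_{zw}=0$. If $d\ge0$ then $M^{pq}_{zw}$ is the image of
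$$\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i-y_j)^2}\,dx\,dy,\qquad\tfrac12>y_1>\dots>y_d>-\tfrac12,$$
under $(x,y)\mapsto\omega_0\sqcup x\sqcup y$, where $x$ is as in Theorem~\ref{C} and $\Phi_{\omega_0}(u)=u^{-w-q}$.
\end{theoremalph}

Theorem~\ref{D} overlaps with \cite{Os12}, and we claim no novelty for the shape of the spectrum in that case.

\subsection*{Method of proof}

The measures $P_{zw}$ for different parameters are in general mutually singular \cite{Go10}, so we do not continue them directly. We continue instead the embeddings $L^2(\Un(N-1))\to L^2(\Un(N))$, which up to a scalar form a holomorphic family of intertwining operators. By multiplicity one they are given by one number for each pair of interlacing signatures. These numbers are computed for $\Re(z+w)>-\frac12$ and then continued. At integral parameters some Gamma factors are replaced by their residues, and the type $(p,q)$ counts these factors.

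As in \cite{KOV04}, the result is a Markov chain of signatures. Its limit could a priori lie outside $\Omega$, or at a degenerate point of $\Omega$. We exclude the first possibility with the Casimir operator and the second with a monotonicity argument of a kind familiar from random tilings \cite{CEP96}. The limit measures are then identified by functional equations relating $(z,w)$ to $(z+1,w)$.

That Palm measures shift the parameters of a determinantal process is known for the gamma kernel \cite{BuO22}. The idea of making an infinite measure determinantal by a multiplicative functional is due to Bufetov \cite{Bu15}.

\subsection*{Structure of this article}

Sections~\ref{sec:sph} and~\ref{sec:reg} collect the facts we need about $T^\omega$ and $T_{zw}$. The analytic continuation is carried out in Section~\ref{sec:cont}, and the estimates for the Markov chain are proved in Section~\ref{sec:growth}. Section~\ref{sec:planch} contains the Plancherel formula. In Section~\ref{sec:func} we prove the functional equations, from which Theorems~\ref{B}--\ref{D} follow in Section~\ref{sec:explicit}.

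\subsection*{Notation}

We write $s=2\Re(z+w)$, $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $|\omega|=\delta^++\delta^-$. The Barnes function satisfies $\BG(1)=1$ and $\BG(x+1)=\Gamma(x)\BG(x)$. Vague convergence of measures means convergence on compactly supported continuous functions.

\section{Spherical representations}\label{sec:sph}

This section describes the space $\Omega$ and its approximation by signatures.

\subsection{Characters and signatures}

With the topology of coordinatewise convergence, $\Omega$ is locally compact and metrizable, and the sets $\{|\omega|\le R\}$ are compact. By results of Voiculescu, Edrei, Vershik--Kerov, Boyer and Olshanski (see \cite[\S1]{Ol03}), the $T^\omega$ are irreducible and pairwise inequivalent, and a $K$-fixed unit vector $\xi_\omega$ satisfies
$$\langle T^\omega(U,1)\xi_\omega,\xi_\omega\rangle=\chi^\omega(U):=\det\Phi_\omega(U).$$

Let $\GT_N$ be the set of signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\Z^N$, and put $\|\lambda\|=\sum_i|\lambda_i|$. We call the numbers $l_i=\lambda_i-i$ the \emph{particles} of $\lambda$. The irreducible representation $(\pi_\lambda,V_\lambda)$ of $\Un(N)$ has character $\chi_\lambda$ and dimension $\Dim\lambda=\Delta(l)/\BG(N+1)$. Its restriction to $\Un(N-1)$ is the multiplicity free sum of the $V_\mu$ with $\mu\prec\lambda$, that is $\lambda_i\ge\mu_i\ge\lambda_{i+1}$.

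For $\mu\in\GT_n$ let $\Dim(\mu,\lambda)$ be the number of paths $\mu\prec\dots\prec\lambda$. Define $\Lambda^N_n$ and $\Lambda_N$ by
$$\Lambda_n^N(\lambda,\mu)=\frac{\Dim\mu\,\Dim(\mu,\lambda)}{\Dim\lambda},\qquad\chi^\omega|_{\Un(N)}=\sum_{\lambda\in\GT_N}\Lambda_N(\omega,\lambda)\frac{\chi_\lambda}{\Dim\lambda}.$$
The positive and the negative entries of $\lambda$ form two Young diagrams $\lambda^\pm$. Let $a_i^\pm,b_i^\pm$ be their Frobenius coordinates increased by $\frac12$. Define $\omega_N(\lambda)\in\Omega$ by $\alpha_i^\pm=a_i^\pm/N$, $\beta_i^\pm=b_i^\pm/N$ and $\gamma^\pm=0$. Then $|\omega_N(\lambda)|=\|\lambda\|/N$.

\begin{theorem}[{\cite[\S\S9--10]{Ol03}, \cite[\S\S2--3]{BO12}}]\label{thm:bdry}
\begin{enumerate}
\item A probability measure $P$ on $\Omega$ is determined by the function $\int\chi^\omega dP(\omega)$ on $\Un(\infty)$. The images under $\omega_N$ of the measures $\int\Lambda_N(\omega,\cdot)\,dP(\omega)$ converge weakly to $P$.
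\item For $\mu\in\GT_n$ the function $\Lambda_n(\cdot,\mu)$ is continuous, and
$$\lim_{N\to\infty}\sup_{\lambda\in\GT_N}\big|\Lambda_n^N(\lambda,\mu)-\Lambda_n(\omega_N(\lambda),\mu)\big|=0.$$
\end{enumerate}
\end{theorem}

\subsection{Adding and deleting points}

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item $\Phi_\omega(u)$ is jointly continuous on $\Omega\times(\C\setminus[0,\infty))$, and $1/\Phi_\omega(u)$ is jointly continuous on $\Omega\times(\C\setminus(-\infty,0])$.
\item Suppose that $|\omega^j|$ is bounded and that for each non-real $u$ there are $u_j\to u$ with $\Phi_{\omega^j}(u_j)\to\Phi_\omega(u)$. Then $\omega^j\to\omega$.
\item The point $\omega\sqcup x$ exists and depends continuously on $(x,\omega)$, and $\omega\setminus x$ exists for $x\in\iota(\omega)$. For $x\in I$ these operations change $|\omega|$ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i): With $v=u^{\pm1}-1$, each half of $\Phi_\omega$ equals
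$$e^{\delta v}\prod_i\frac{(1+\beta_iv)e^{-\beta_iv}}{(1-\alpha_iv)e^{\alpha_iv}}.$$
Since $\alpha_i,\beta_i\le|\omega|/i$, numerator and denominator converge locally uniformly.

Ad (ii): By (i), every limit point of the relatively compact sequence $\omega^j$ has the function $\Phi_\omega$.

Ad (iii): The product $(1+\beta(u-1))(1+\beta'(u^{-1}-1))$ is unchanged by $(\beta,\beta')\mapsto(1-\beta',1-\beta)$. So after merging the parameters of $\omega$ and $\omega'$, finitely many such moves restore the condition $\beta_1^++\beta_1^-\le1$. Hence $\Phi_\omega\Phi_{\omega'}=\Phi_{\omega''}$ with $|\omega''|\le|\omega|+|\omega'|$, which gives $\omega\sqcup x$. To get $\omega\setminus x$, delete the corresponding parameter, and if it was a $\beta_i^-$, multiply by $u^{-1}$. Continuity follows from (ii).
\end{proof}

The classical identity $\prod_i\frac{X+i-1/2}{X+i-1/2-\nu_i}=\prod_i\frac{X+b_i}{X-a_i}$ for a Young diagram $\nu$, applied to $\lambda^+$ and $\lambda^-$, gives
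\begin{equation}\label{eq:H}
H_\lambda(X):=\prod_{i=1}^N\frac{X+i}{X-l_i}=\Phi_{\omega_N(\lambda)}\Big(1+\frac N{X+\frac12}\Big)
\end{equation}
(see also \cite{BO12}). Comparing zeros we find
\begin{equation}\label{eq:holes}
\iota(\omega_N(\lambda))\cap I=\Big\{\frac12-\frac{t-\frac12}N:\ 1\le t\le N,\ -t\text{ is not a particle of }\lambda\Big\}.
\end{equation}
If $l=l_j$ is a particle of $\lambda$, then \emph{deleting $l$} means passing to
$$\lambda'=(\lambda_1+1,\dots,\lambda_{j-1}+1,\lambda_{j+1},\dots,\lambda_N)\in\GT_{N-1},$$
whose particles are the $l_i+1$ with $i\ne j$.

\begin{lemma}\label{lem:delete}
Let $\lambda'$ arise from $\lambda\in\GT_N$ by deleting $l$, where $N\to\infty$ and $\frac12+l/N\to x$.
\begin{enumerate}
\item If $x\in I$ and $\omega_N(\lambda)\to\omega$, then $\omega_{N-1}(\lambda')\to\omega\sqcup x$.
\item If $x>\frac12$ and $\omega_{N-1}(\lambda')\to\omega$, then $\omega_N(\lambda)\to\omega\sqcup x$.
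\end{enumerate}
\end{lemma}

\begin{proof}
We have $\big|\|\lambda\|-\|\lambda'\|\big|\le2N+|l|$ and $H_{\lambda'}(X+1)=H_\lambda(X)\frac{X-l}{X+1}$. For $X=\frac N{u-1}$ the last fraction tends to $e_x(u)$. Now apply \eqref{eq:H} and Lemma~\ref{lem:Phi}.
\end{proof}

\section{The generalized regular representations}\label{sec:reg}

The group $\Un(N)\times\Un(N)$ acts on $L^2(\Un(N))$ by $((g_1,g_2)F)(U)=F(g_2^{-1}Ug_1)$. Write $U\in\Un(N)$ in block form $\left(\begin{smallmatrix}U'&b\\c&\zeta\end{smallmatrix}\right)$ with $\zeta\in\C$. For $\zeta\neq-1$ put $\pr(U)=U'-b(1+\zeta)^{-1}c\in\Un(N-1)$. Using principal branches, define
$$(E_NF)(U)=(1+\zeta)^z(1+\bar\zeta)^wF(\pr(U)),\qquad f_N(U)=\det\big((1+U)^z(1+U^{-1})^w\big).$$

\begin{theorem}[{\cite[\S\S2, 3, 6]{Ol03}}]\label{thm:Ol}
\begin{enumerate}
\item For $N+s>0$ the operator $E_N:L^2(\Un(N-1))\to L^2(\Un(N))$ commutes with $\Un(N-1)\times\Un(N-1)$, and
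$$\|E_NF\|^2=\frac{\Gamma(N)\Gamma(N+s)}{|\Gamma(N+z+\bar w)|^2}\,\|F\|^2.$$
\item For $s>-1$ we have $E_Nf_{N-1}=f_N$ and
$$f_N=\prod_{i=1}^N\Gamma(i)\Gamma(z+w+i)\cdot\sum_{\lambda\in\GT_N}d_N(\lambda;z,w)\Dim\lambda\;\chi_\lambda,$$
where $d_N(\lambda;z,w)=\prod_{i=1}^N\big(\Gamma(z-l_i)\Gamma(w+N+1+l_i)\big)^{-1}$.
\end{enumerate}
\end{theorem}

By definition $T_{zw}$ is the inductive limit of the $L^2(\Un(N))$ along the isometries $L_N=E_N/\|E_N\|$. Only large $N$ matter, so it is defined for all $(z,w)$. For $s>-1$ the $f_N/\|f_N\|$ define a $K$-fixed unit vector. Its matrix coefficient at $(U,1)$ is $\int\chi^\omega(U)\,dP_{zw}(\omega)$ for a probability measure $P_{zw}$.

\begin{theorem}[{\cite[\S10]{BO05}}]\label{thm:BO}
Let $s>-1$ and $z,w\notin\Z$. Under $P_{zw}$ the configuration $\iota(\omega)$ has the correlation functions $\det[\mathcal K_{zw}(x_i,x_j)]$ with respect to Lebesgue measure on $\R\setminus\{\pm\frac12\}$.
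\end{theorem}

The kernel is given in \cite{BO05} explicitly by Gauss hypergeometric functions. We do not need the formula, and we use Theorem~\ref{thm:BO} only for Theorem~\ref{B}(ii).

\section{Analytic continuation}\label{sec:cont}

We compute $L_N$ in the Peter--Weyl decomposition for all parameters. Fix $N_0\ge1$ with $N_0+s>2$. From now on all levels are at least $N_0$.

Let $\Gamma^*(x)$ be the residue of $\Gamma$ at $x$ if $x\in\Z_{\le0}$, and $\Gamma(x)$ otherwise. For $\lambda\in\GT_N$ put
$$p(\lambda)=\#\{i:z-l_i\in\Z_{\le0}\},\qquad q(\lambda)=\#\{i:w+N+1+l_i\in\Z_{\le0}\}.$$
We call $(p(\lambda),q(\lambda))$ the type of $\lambda$, and write $S_N^{pq}$ for the set of signatures in $\GT_N$ of type $(p,q)$. Interlacing gives
\begin{equation}\label{eq:mono}
\mu\prec\lambda\quad\Longrightarrow\quad p(\mu)\le p(\lambda),\quad q(\mu)\le q(\lambda).
\end{equation}
Define the non-zero numbers
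$$c_N(\lambda)=\frac{\BG(N+1+z+w)\,|\BG(N+1+z+\bar w)|}{\prod_i\Gamma^*(z-l_i)\Gamma^*(w+N+1+l_i)}\Big(\frac{\BG(N+1)}{\BG(N+1+s)}\Big)^{1/2}$$
and $M_N(\lambda)=M_N^{z,w}(\lambda)=|c_N(\lambda)|^2(\Dim\lambda)^2$. Explicitly,
\begin{equation}\label{eq:MN}
M_N(\lambda)=\frac{|\BG(N+1+z+w)\BG(N+1+z+\bar w)|^2}{\BG(N+1)\BG(N+1+s)}\cdot\frac{\Delta(l)^2}{\prod_i|\Gamma^*(z-l_i)\Gamma^*(w+N+1+l_i)|^2}.
\end{equation}
The map $\lambda\mapsto(-\lambda_N,\dots,-\lambda_1)$ exchanges $(z,p)$ with $(w,q)$ and the two signs in $\omega_N(\lambda)$. We refer to this as \emph{symmetry}.

For $X\in\End(V_\lambda)$ let $m_X(U)=\Dim\lambda\cdot\tr(X\pi_\lambda(U))$ and $v(X)=c_N(\lambda)m_X$. Then
\begin{equation}\label{eq:v}
(g_1,g_2)v(X)=v(\pi_\lambda(g_1)X\pi_\lambda(g_2)^{-1}),\qquad\|v(X)\|^2=M_N(\lambda)\frac{\tr X^*X}{\Dim\lambda}.
\end{equation}
For $\mu\prec\lambda$ and $X\in\End(V_\mu)$, let $X^\lambda\in\End(V_\lambda)$ equal $X$ on the copy of $V_\mu$ and zero on its orthogonal complement.

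\begin{prop}\label{prop:cont}
For all $(z,w)\in\C^2$, $\mu\in S^{pq}_{N-1}$ and $X\in\End(V_\mu)$ we have
$$L_Nv(X)=\sum_{\lambda\in S_N^{pq},\ \lambda\succ\mu}v(X^\lambda).$$
In particular
\begin{equation}\label{eq:harm}
\frac{M_{N-1}(\mu)}{\Dim\mu}=\sum_{\lambda\in S_N^{pq},\ \lambda\succ\mu}\frac{M_N(\lambda)}{\Dim\lambda}.
\end{equation}
\end{prop}

\begin{proof}
The restriction of $\End(V_\lambda)$ to $\Un(N-1)\times\Un(N-1)$ contains $\End(V_\mu)$ once if $\mu\prec\lambda$, and not at all otherwise. Hence
$$E_Nm_X=\sum_{\lambda\succ\mu}e(\mu,\lambda;z,w)\,m_{X^\lambda}$$
with scalars independent of $X$. They are matrix coefficients of $E_N$, so by dominated convergence they are holomorphic on the connected domain $\{N+s>0\}$. For $s>-1$ we compare coefficients in $E_Nf_{N-1}=f_N$, using $\mathrm{id}_{V_\lambda}=\sum_{\mu\prec\lambda}(\mathrm{id}_{V_\mu})^\lambda$, and obtain
$$e(\mu,\lambda;z,w)\,d_{N-1}(\mu;z,w)=\Gamma(N)\Gamma(N+z+w)\,d_N(\lambda;z,w).$$
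On $\{N+s>0\}$ we have $\Re(N+z+w)>0$. So both sides are holomorphic there, and the identity extends to the whole domain.

As $\varepsilon,\eta\to0$,
$$d_N(\lambda;z+\varepsilon,w+\eta)=\frac{\varepsilon^{p(\lambda)}\eta^{q(\lambda)}(1+o(1))}{\prod_i\Gamma^*(z-l_i)\Gamma^*(w+N+1+l_i)}.$$
By \eqref{eq:mono}, $e(\mu,\lambda;z,w)$ therefore vanishes if the types of $\mu$ and $\lambda$ differ. If they agree, the powers of $\varepsilon$ and $\eta$ cancel, and Theorem~\ref{thm:Ol}(i) gives $e(\mu,\lambda;z,w)/\|E_N\|=c_N(\lambda)/c_{N-1}(\mu)$. This is the first formula. Taking norms gives \eqref{eq:harm}.
\end{proof}

\section{Growth of signatures}\label{sec:growth}

Fix $\mu\in S_n^{pq}$. By \eqref{eq:harm} there is a Markov chain $\mu=\lambda^{(n)}\prec\lambda^{(n+1)}\prec\cdots$ of signatures of type $(p,q)$, which steps from $\nu\in S_{N-1}^{pq}$ to $\lambda\in S_N^{pq}$, $\lambda\succ\nu$, with probability $M_N(\lambda)\Dim\nu/(M_{N-1}(\nu)\Dim\lambda)$. By \eqref{eq:mono}, every path from $\mu$ to a signature $\lambda\in S^{pq}_N$ has constant type. So given $\lambda^{(N)}=\lambda$ all $\Dim(\mu,\lambda)$ paths are equally likely, and
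\begin{equation}\label{eq:law}
\PP(\lambda^{(N)}=\lambda)=\frac{M_N(\lambda)\Lambda_n^N(\lambda,\mu)}{M_n(\mu)},\qquad\lambda\in S_N^{pq}.
\end{equation}

\subsection{An upper bound}

\begin{lemma}\label{lem:upper}
We have $\sup_N\EE\|\lambda^{(N)}\|/N<\infty$.
\end{lemma}

\begin{proof}
Let $\mathsf E_{ij}$ be the matrix units of $\mathfrak{gl}_N$. The Casimir element $\mathcal C_N=\sum_{i,j\le N}\mathsf E_{ij}\mathsf E_{ji}$ acts on $V_\lambda$ by
$$C(\lambda)=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j),$$
and each summand $\mathsf E_{ij}\mathsf E_{ji}$ is a non-negative operator.

We first show $\EE\,C(\lambda^{(n+2)})<\infty$. Put $r=n+2$. The reflection formula and Stirling's formula give
\begin{equation}\label{eq:decay}
|\Gamma^*(z-l)\Gamma^*(w+r+1+l)|^{-2}\asymp(1+|l|)^{-2r-s},\qquad l\in\Z.
\end{equation}
For $\lambda\in\GT_r$ let $D=\prod_i(1+|l_i|)$. Then $\Dim\lambda\le D^{r-1}$, $\Dim(\mu,\lambda)\le\prod_i(l_i-l_{i+1})\le D^2$ and $C(\lambda)=O(D^2)$. So \eqref{eq:law} gives $C(\lambda)\PP(\lambda^{(r)}=\lambda)=O(D^{1-n-s})$. This is summable because $n+s>2$.

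Now let $N\ge n+2$ and let $\lambda$ be a possible value of $\lambda^{(N)}$. Let $\Pi_\mu$ be the projection onto the $\mu$-isotypic subspace of $V_\lambda$, and put $\tau(Y)=\tr(\Pi_\mu Y)/\tr\Pi_\mu$. This state is invariant under permutations of the indices $n+1,\dots,N$. Computing in the Gelfand--Tsetlin basis,
$$t:=\tau(\mathcal C_{n+2})=\EE\big[C(\lambda^{(n+2)})\mid\lambda^{(N)}=\lambda\big].$$
Such a permutation moves any two indices into $\{1,\dots,n+2\}$. Hence $\tau(\mathsf E_{ij}\mathsf E_{ji})\le t$ for all $i,j\le N$. It follows that $C(\lambda)\le N^2t$ and $|\sum_i\lambda_i|=|\sum_i\tau(\mathsf E_{ii})|\le N\sqrt t$. Comparing each $\lambda_i$ with the mean of all entries,
$$\|\lambda\|\le\Big|\sum_i\lambda_i\Big|+\frac2N\sum_{i<j}(\lambda_i-\lambda_j)\le N(\sqrt t+2t)\le N(1+3t).$$
Thus $\EE\|\lambda^{(N)}\|/N\le1+3\,\EE\,C(\lambda^{(n+2)})$.
\end{proof}

\subsection{A lower bound}

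\begin{lemma}\label{lem:lower}
Let $p\ge1$, so that $z\in\Z$.
\begin{enumerate}
\item Almost surely $\lambda_i^{(N)}\to\infty$ for $1\le i\le p$.
\item We have $\lim_{\varepsilon\downarrow0}\limsup_N\PP(\lambda_p^{(N)}\le\varepsilon N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i): Each $\lambda_i^{(N)}$ is non-decreasing in $N$. We use induction on $i$, with the convention $\lambda_0^{(N)}=\infty$. Fix an integer $a\ge\mu_i$ and $R>0$, and consider the events
$$B_N=\big\{\lambda_i^{(N-1)}=\lambda_i^{(N)}=a<\lambda_{i-1}^{(N-1)},\ \|\lambda^{(N)}\|\le RN\big\}.$$
In a path up to level $N$ belonging to $B_N$, raise $\lambda_i^{(N)}$ by one. The result is again a path of type $(p,q)$, and the operation is injective. By \eqref{eq:MN} it multiplies the probability by
$$\frac{(l_i+1-z)^2}{|w+N+1+l_i|^2}\prod_{j\ne i}\Big(1+\frac1{l_i-l_j}\Big),\qquad\text{where }l_i=a-i\ge z.$$
For $j<i$ we have $l_j-l_i\ge i-j+1$, so these factors have product at least $1/i$. The factors with $j>i$ exceed $1$. For $i<j\le N/2$ we have $\lambda_j^{(N)}\ge-2R$, hence $l_i-l_j\le j+|a|+2R$, and by telescoping these factors have product at least a constant times $N$. So for large $N$ the ratio is at least $c/N$, with $c>0$ independent of $N$.

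The new paths lie in the event that the $i$-th entry jumps from $a$ to $a+1$ at level $N$. These events are disjoint for different $N$. Hence $\sum_N\PP(B_N)/N<\infty$ and $\liminf_N\PP(B_N)=0$. On the other hand, the induction hypothesis and Lemma~\ref{lem:upper} give
$$\liminf_N\PP(B_N)\ge\PP\big(\lim_N\lambda_i^{(N)}=a\big)-O(1/R).$$
Letting $R\to\infty$ shows that no finite limit $a$ has positive probability.

Ad (ii): Paths from level $n$ to level $N$ form a distributive lattice under entrywise minimum and maximum. Let $\mathcal A$ and $\mathcal A'$ be the sets of paths with end points $(\mu,\lambda)$ and $(\tilde\mu,\tilde\lambda)$, where $\mu\le\tilde\mu$ and $\lambda\le\tilde\lambda$ entrywise. Let $\mathcal U$ be an increasing set of paths. Finite subsets of a distributive lattice satisfy $|\mathcal X||\mathcal Y|\le|\mathcal X\vee\mathcal Y||\mathcal X\wedge\mathcal Y|$ by \cite{AD78}. With $\mathcal X=\mathcal A\cap\mathcal U$ and $\mathcal Y=\mathcal A'$ this gives
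$$|\mathcal A\cap\mathcal U|\,|\mathcal A'|\le|\mathcal A'\cap\mathcal U|\,|\mathcal A|.$$

Let $n<L<N$ and let $\lambda$ be a possible value of $\lambda^{(N)}$. Since $p(\lambda)=p(\mu)=p$, we have $\lambda_{p+1}\le z+p\le\mu_p$. So we may take
$$\tilde\mu=(\underbrace{\lambda_1,\dots,\lambda_1}_{p-1},\mu_p,\dots,\mu_p),\qquad\tilde\lambda=(\underbrace{\lambda_1,\dots,\lambda_1}_{p-1},\lambda_p,\mu_p,\dots,\mu_p).$$
In $\mathcal A'$ all entries except the $p$-th are frozen, and the $p$-th entries form an arbitrary non-decreasing sequence from $\mu_p$ to $\lambda_p$. Under the uniform measure its $N-n$ increments are exchangeable. For $\mathcal U=\{\lambda_p^{(L)}>\mu_p\}$, Markov's inequality therefore yields
$$\PP\big(\lambda_p^{(L)}>\mu_p\mid\lambda^{(N)}=\lambda\big)\le\frac{(L-n)(\lambda_p-\mu_p)}{N-n}.$$
Hence $\limsup_N\PP(\lambda_p^{(N)}\le\varepsilon N)\le\PP(\lambda_p^{(L)}=\mu_p)+(L-n)\varepsilon$. Let $\varepsilon\to0$, then let $L\to\infty$ and use (i).
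\end{proof}

Let $\Omega^{pq}=\{\alpha_p^+>0,\ \alpha_q^->0\}$, where a condition with index $0$ is void. This is an open subset of $\Omega$. The two lemmas and symmetry show that for every $\eta>0$ there is a compact set $Y\subseteq\Omega^{pq}$ with
\begin{equation}\label{eq:tight}
\liminf_N\PP\big(\omega_N(\lambda^{(N)})\in Y\big)\ge1-\eta.
\end{equation}

\section{The Plancherel formula}\label{sec:planch}

We now pass to the limit $N\to\infty$.

\subsection{The Plancherel measure}

Let $\widetilde M_N^{pq}$ be the image under $\omega_N$ of the restriction of $M_N$ to $S_N^{pq}$. Let $Z^{pq}$ be the set of those points of $\Omega^{pq}$ which are limits of sequences $\omega_{N_j}(\lambda^j)$ with $\lambda^j\in S^{pq}_{N_j}$ and $N_j\to\infty$.

\begin{lemma}\label{lem:Z}
Let $\omega\in Z^{pq}$.
\begin{enumerate}
\item $\Lambda_n(\omega,\mu)=0$ if $p(\mu)>p$ or $q(\mu)>q$.
\item $\Lambda_n(\omega,\mu)>0$ for some $n$ and some $\mu\in S_n^{pq}$.
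\item If $z\in\Z$, exactly $p$ of the $\alpha_i^+$ are non-zero. If $w\in\Z$, exactly $q$ of the $\alpha_i^-$ are non-zero. In particular the sets $Z^{pq}$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i): By \eqref{eq:mono}, $\Lambda_n^N(\cdot,\mu)$ vanishes on $S_N^{pq}$. Apply Theorem~\ref{thm:bdry}(ii).

Ad (ii): Let $\mu$ have the law $\Lambda_n(\omega,\cdot)$. By Theorem~\ref{thm:bdry}(i), $\omega_n(\mu)\to\omega$ in probability. Since $\omega\in\Omega^{pq}$, we have $p(\mu)\ge p$ and $q(\mu)\ge q$ with probability tending to one. Now use (i).

Ad (iii): For $z\in\Z$ we have $\lambda_{p+1}\le z+p$ on $S_N^{pq}$, so $\alpha_{p+1}^+=0$. The second statement follows by symmetry.
\end{proof}

\begin{prop}\label{prop:limit}
The measures $\widetilde M_N^{pq}$ converge vaguely on $\Omega^{pq}$ to a Radon measure $M^{pq}_{zw}$ carried by $Z^{pq}$, and
\begin{equation}\label{eq:key}
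\int\Lambda_n(\omega,\mu)\,dM^{pq}_{zw}(\omega)=M_n(\mu)\qquad\text{for all }\mu\in S_n^{pq}.
\end{equation}
For $s>-1$ we have $M^{00}_{zw}=A(z,w)P_{zw}$.
\end{prop}

\begin{proof}
A point of $\Omega^{pq}\setminus Z^{pq}$ has a neighborhood of $\widetilde M_N^{pq}$-measure zero for large $N$. For $\omega\in Z^{pq}$ choose $\mu$ as in Lemma~\ref{lem:Z}(ii), and a neighborhood of $\omega$ on which $\Lambda_n(\cdot,\mu)\ge2\eta>0$. By Theorem~\ref{thm:bdry}(ii) and \eqref{eq:law}, its measure is at most $M_n(\mu)/\eta$ for large $N$. So every subsequence has a vaguely convergent subsequence, whose limit $M$ is carried by $Z^{pq}$.

Let $\mu\in S_n^{pq}$ be arbitrary and $\varphi\in C_c(\Omega^{pq})$. Along this subsequence, \eqref{eq:law} and Theorem~\ref{thm:bdry}(ii) give
$$M_n(\mu)\,\EE\,\varphi(\omega_N(\lambda^{(N)}))\longrightarrow\int\varphi(\omega)\Lambda_n(\omega,\mu)\,dM(\omega).$$
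Letting $\varphi$ increase to $1$ and using \eqref{eq:tight}, we get \eqref{eq:key} for $M$.

Next we show that $M$ does not depend on the subsequence. Let $V\in\Un(N-n)$. Taking the $\mu$-component in $U\in\Un(n)$ of the identity $\chi^\omega(U)\chi^\omega(V)=\chi^\omega(U\oplus V)$ gives
$$\Lambda_n(\omega,\mu)\chi^\omega(V)=\sum_{\lambda\in\GT_N}\Lambda_N(\omega,\lambda)\frac{\tr(\Pi_\mu\pi_\lambda(1_n\oplus V))}{\Dim\lambda}.$$
The fraction is bounded in modulus by $\Lambda_n^N(\lambda,\mu)$. For $\omega\in Z^{pq}$ only $\lambda\in S_N^{pq}$ contribute, by \eqref{eq:mono} and Lemma~\ref{lem:Z}(i). So the $M$-integral of the left hand side is determined by \eqref{eq:key}. By Theorem~\ref{thm:bdry}(i) this determines each of the finite measures $\Lambda_n(\cdot,\mu)M$, and by Lemma~\ref{lem:Z}(ii) these determine $M$.

Finally let $s>-1$. By Theorem~\ref{thm:Ol}, the $\lambda$-component of $f_N/\|f_N\|$ has squared norm $M_N(\lambda)/A(z,w)$ for $\lambda\in S_N^{00}$, and is zero otherwise. This squared norm equals $\int\Lambda_N(\omega,\lambda)\,dP_{zw}(\omega)$. The last claim now follows from Theorem~\ref{thm:bdry}(i).
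\end{proof}

\subsection{The Fourier transform}

Regard $X\in\End(V_\lambda)$ as the element of the group algebra of $\Un(N)$ which acts by $X$ on $V_\lambda$ and by zero on all other irreducible representations. Let it act on $T^\omega$ through the first factor of $G$, and let $\xi_\omega(X)$ be the image of $\xi_\omega$. Vectors belonging to different $\lambda\in\GT_N$ are orthogonal. Since $\xi_\omega$ is $K$-fixed,
\begin{equation}\label{eq:xi}
T^\omega(g_1,g_2)\xi_\omega(X)=\xi_\omega(\pi_\lambda(g_1)X\pi_\lambda(g_2)^{-1}),\qquad\|\xi_\omega(X)\|^2=\Lambda_N(\omega,\lambda)\frac{\tr X^*X}{\Dim\lambda}.
\end{equation}
Moreover $\xi_\omega(X)=\sum_{\nu\succ\lambda}\xi_\omega(X^\nu)$. Put $M_{zw}=\sum_{(p,q)}M^{pq}_{zw}$.

\begin{theorem}[Plancherel formula]\label{thm:planch}
For $\lambda\in S_N^{pq}$ and $X\in\End(V_\lambda)$ let
$$(\mathcal Fv(X))(\omega)=\mathbf 1_{Z^{pq}}(\omega)\,\xi_\omega(X).$$
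Then $\mathcal F$ extends to a unitary equivalence of $T_{zw}$ with $\int_\Omega^\oplus T^\omega\,dM_{zw}(\omega)$. The commutant of the latter is $L^\infty(M_{zw})$.
\end{theorem}

\begin{proof}
By \eqref{eq:v}, \eqref{eq:key} and \eqref{eq:xi}, $\mathcal F$ is an isometry on each $L^2(\Un(N))$ and commutes with $\Un(N)\times\Un(N)$. If $\nu\succ\lambda$ has a type different from $(p,q)$, then $\xi_\omega(X^\nu)=0$ on $Z^{pq}$ by \eqref{eq:mono} and Lemma~\ref{lem:Z}(i). Hence $\mathcal FL_{N+1}=\mathcal F$ by Proposition~\ref{prop:cont}. So $\mathcal F$ is an isometric intertwining operator on $T_{zw}$.

Let $V\in\Un(\infty)$. As $n\to\infty$, the operators $T^\omega(1_n\oplus V,1)$ converge weakly to the scalar $\chi^\omega(V)$. Indeed, on the total set of vectors $T^\omega(g,1)\xi_\omega$ this is the multiplicativity of $\chi^\omega$. By dominated convergence, multiplication by $\omega\mapsto\chi^\omega(V)$ lies in the von Neumann algebra generated by $G$ on the direct integral. Countably many of these functions separate the points of $\Omega$, so this algebra contains $L^\infty(M_{zw})$. Every operator in the commutant is therefore decomposable, and almost all of its fibres are scalars because $T^\omega$ is irreducible. So the commutant is $L^\infty(M_{zw})$.

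In particular the projection onto the image of $\mathcal F$ is multiplication by the indicator function of a Borel set. By Lemma~\ref{lem:Z}(ii), at almost every $\omega$ one of the countably many sections $\mathcal Fv(\mathrm{id}_{V_\lambda})$ is non-zero. So this set has full measure and $\mathcal F$ is onto.
\end{proof}

By the description of the commutant, the $K$-fixed vector $h(\omega)\xi_\omega$ is cyclic for every strictly positive $h\in L^2(M_{zw})$. This completes the proof of Theorem~\ref{A}.

\begin{remark}
By \eqref{eq:key} and Lemma~\ref{lem:Z}(i), the total mass of $M^{00}_{zw}$ is $M_n(S_n^{00})$. If $s\le-1$ and $z,w$ are not both integers, this sum diverges by \eqref{eq:MN} and \eqref{eq:decay}. So beyond the critical line the Plancherel measure is infinite.
\end{remark}

\section{Functional equations}\label{sec:func}

We relate the measures for $(z,w)$ and $(z+1,w)$. Let $\lambda'$ arise from $\lambda\in\GT_N$ by deleting the particle $l$. The substitution $(z,N,l_i)\mapsto(z+1,N-1,l_i+1)$ does not change $z-l_i$, $w+N+1+l_i$ or $N+z$. So \eqref{eq:MN} gives
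\begin{equation}\label{eq:shift}
M_N^{z,w}(\lambda)=\frac{\Gamma(N+1+s)}{\Gamma(N)}\cdot\frac{\prod_{l_i\ne l}(l-l_i)^2}{|\Gamma^*(z-l)\Gamma^*(w+N+1+l)|^2}\;M_{N-1}^{z+1,w}(\lambda').
\end{equation}

\begin{prop}\label{prop:inner}
For all $(z,w)\in\C^2$ and all Borel functions $F\ge0$ on $I\times\Omega$,
$$\int\sum_{y\in\iota(\omega)\cap I}F(y,\omega\setminus y)\,dM^{00}_{z+1,w}(\omega)=\int\!\!\int_IF(y,\omega)\,W_{zw}(y,\omega)\,dy\,dM^{00}_{zw}(\omega).$$
\end{prop}

\begin{proof}
The map $(y,\omega)\mapsto(y,\omega\sqcup y)$ is continuous, injective and proper by Lemma~\ref{lem:Phi}. So it suffices to prove, for $F\in C_c(I\times\Omega)$, that
\begin{equation}\label{eq:camp}
\int\sum_{y\in\iota(\omega)\cap I}F(y,\omega)\,dM^{00}_{z+1,w}(\omega)=\int\!\!\int_IF(y,\omega\sqcup y)W_{zw}(y,\omega)\,dy\,dM^{00}_{zw}(\omega).
\end{equation}
Since $\beta_i^\pm\le|\omega|/i$, the integrand on the left lies in $C_c(\Omega)$. By Proposition~\ref{prop:limit} and \eqref{eq:holes}, the left hand side is the limit of
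\begin{equation}\label{eq:sum}
\sum_{(\lambda',t)}F\Big(\frac12-\frac{t-\frac32}{N-1},\,\omega_{N-1}(\lambda')\Big)M_{N-1}^{z+1,w}(\lambda').
\end{equation}
Here $\lambda'$ has type $(0,0)$ for $(z+1,w)$, the site $1-t$ is not a particle of $\lambda'$, and $t/N$ lies in a fixed compact subset of $(0,1)$. For large $N$, deletion of $-t$ matches these pairs bijectively with the pairs $(\lambda,t)$ such that $\lambda\in\GT_N$ has type $(0,0)$ for $(z,w)$ and has the particle $-t$.

For such a pair, \eqref{eq:H} gives $\prod_{l_i\ne-t}|t+l_i|=\Gamma(t)\Gamma(N+1-t)/|H_\lambda(-t)|$. So \eqref{eq:shift} becomes
$$M_{N-1}^{z+1,w}(\lambda')=\frac{\Gamma(N)}{\Gamma(N+1+s)}\left|\frac{\Gamma(z+t)\Gamma(w+N+1-t)}{\Gamma(t)\Gamma(N+1-t)}\right|^2H_\lambda(-t)^2\,M_N^{z,w}(\lambda).$$
Put $y_t=\frac12-(t-\frac12)/N$. By Stirling's formula and \eqref{eq:H}, the right hand side equals
$$\frac{1+o(1)}N\,W_{zw}(y_t,\omega_N(\lambda))\,M_N^{z,w}(\lambda),$$
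uniformly in $t$ and $\lambda$. By Lemma~\ref{lem:delete}(i), the value of $F$ in \eqref{eq:sum} differs uniformly by $o(1)$ from $F(y_t,\omega_N(\lambda)\sqcup y_t)$. Both values vanish unless $\omega_N(\lambda)$ lies in a fixed compact set. Finally, $W_{zw}(y_t,\omega_N(\lambda))=0$ if $-t$ is not a particle of $\lambda$, so that condition may be dropped.

Thus \eqref{eq:sum} is, up to $o(1)$, the integral of $F(y,\omega\sqcup y)W_{zw}(y,\omega)\in C_c(I\times\Omega)$ against $\frac1N\sum_t\delta_{y_t}\otimes\widetilde M_N^{00}$. It tends to the right hand side of \eqref{eq:camp}.
\end{proof}

\begin{prop}\label{prop:outer}
Let $(p,q)$ be a type for $(z,w)$. Then $M^{pq}_{zw}$ is the image under $(x,\omega)\mapsto\omega\sqcup x$ of
\begin{enumerate}
\item $W_{z+1,w}(x,\omega)^{-1}\,dx\,dM^{p-1,q}_{z+1,w}(\omega)$ on $\{x>\frac12+\alpha_1^+(\omega)\}$, if $p\ge1$;
\item $W_{z,w+1}(x,\omega)^{-1}\,dx\,dM^{p,q-1}_{z,w+1}(\omega)$ on $\{x<-\frac12-\alpha_1^-(\omega)\}$, if $q\ge1$.
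\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it suffices to prove (i). Let $\varphi\in C_c(\Omega^{pq})$ and write $\lambda=(m,\lambda')$, so that $\lambda'$ arises by deleting $l=m-1$. If $N$ is large and $\varphi(\omega_N(\lambda))\ne0$, then $(m/N,\omega_{N-1}(\lambda'))$ lies in a fixed compact subset of $(0,\infty)\times\Omega^{p-1,q}$. For such $m$, the signature $\lambda$ has type $(p,q)$ for $(z,w)$ if and only if $\lambda'$ has type $(p-1,q)$ for $(z+1,w)$.

Here $|\Gamma^*(z-l)|^{-1}=\Gamma(m-z)$, and the product $\prod_{l_i\neq l}(l-l_i)$ equals $\Gamma(m+N)/(\Gamma(m+1)H_{\lambda'}(m))$. So \eqref{eq:shift} reads
$$M_N^{z,w}(\lambda)=\frac{\Gamma(N+1+s)}{\Gamma(N)}\left|\frac{\Gamma(m-z)\Gamma(m+N)}{\Gamma(m+1)\Gamma(m+N+w)}\right|^2H_{\lambda'}(m)^{-2}\,M_{N-1}^{z+1,w}(\lambda').$$
Put $x_m=\frac12+(m+\frac12)/(N-1)$. By Stirling's formula and \eqref{eq:H}, the right hand side equals
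$$\frac{1+o(1)}N\,W_{z+1,w}(x_m,\omega_{N-1}(\lambda'))^{-1}\,M_{N-1}^{z+1,w}(\lambda'),$$
uniformly. The function $W_{z+1,w}^{-1}$ is continuous on $(\frac12,\infty)\times\Omega$ by Lemma~\ref{lem:Phi}(i). By Lemma~\ref{lem:delete}(ii), $\varphi(\omega_N(\lambda))$ differs uniformly by $o(1)$ from $\varphi(\omega_{N-1}(\lambda')\sqcup x_m)$.

Up to $O(1/N)$, the constraint $m\ge\lambda_1'$ says $x_m\ge\frac12+\alpha_1^+(\omega_{N-1}(\lambda'))$. The boundary of this region is a null set for $dx\,dM^{p-1,q}_{z+1,w}$. So we may sum over $(m,\lambda')$ and pass to the limit using Proposition~\ref{prop:limit}, which gives (i).
\end{proof}

\section{Explicit Plancherel measures}\label{sec:explicit}

We iterate the functional equations. For $u=(x+\frac12)/(x-\frac12)$ we have $e_{x'}(u)=(x-x')/(x-\frac12)$. Therefore
\begin{equation}\label{eq:W}
\begin{aligned}
W_{z+1,w}(x,\omega\sqcup x')&=(x-x')^{2}\,W_{zw}(x,\omega)&&\text{if }x'\in I,\\
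W_{zw}(x,\omega\sqcup x')&=(x-x')^{-2}\,W_{z+1,w}(x,\omega)&&\text{if }x'>\tfrac12,\\
W_{zw}(x,\omega\sqcup x')&=(x-x')^{-2}\,W_{z,w+1}(x,\omega)&&\text{if }x'<-\tfrac12.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\rho(y,\omega)=\Delta(y)^2\prod_{i=1}^kW_{zw}(y_i,\omega)$. Apply Proposition~\ref{prop:inner} $k$ times and use the first line of \eqref{eq:W}. For Borel functions $F\ge0$ on $I^k\times\Omega$ this gives
\begin{equation}\label{eq:palm}
\int\sum_yF(y,\omega\setminus y)\,dM^{00}_{z+k,w}(\omega)=\int\!\!\int_{I^k}F(y,\omega)\rho(y,\omega)\,dy\,dM^{00}_{zw}(\omega).
\end{equation}
By Proposition~\ref{prop:limit}, $M^{00}_{z+k,w}=A(z+k,w)P_{z+k,w}$.

Ad (i): For each $\omega$ the function $\Phi_\omega$ has countably many zeros, so $\rho(y,\omega)>0$ for almost every $y$. Taking $F=\mathbf 1_{\{\rho=0\}}$ in \eqref{eq:palm} shows that almost surely no denominator in (i) vanishes. Taking $F=\varphi/\rho$ on $\{\rho>0\}$ gives the formula, since $I$ has length one.

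Ad (ii): Let $\nu_y=\rho(y,\cdot)M^{00}_{zw}/A(z+k,w)$. By Fubini's theorem, for almost every $y$ this measure is equivalent to $M^{00}_{zw}$, which is non-zero. Take
$$F(y,\omega)=g(y)\sum_xh(x),$$
where $x$ runs over the ordered $r$-tuples of different members of $\iota(\omega)$. By Theorem~\ref{thm:BO}, \eqref{eq:palm} becomes
$$\int\!\!\int g(y)h(x)\,D(y,x)\,dx\,dy=\int g(y)\int\sum_xh(x)\,d\nu_y(\omega)\,dy,$$
where $D(y,x)$ is the determinant of $\mathcal K$ at the $k+r$ points $(y,x)$. Let $g$ be arbitrary and let $h$ run through a countable determining family. For almost every $y$ we find that $\nu_y$ has the correlation functions $D(y,x)$ for all $r\ge0$.

For $r=0$ this says $\nu_y(\Omega)=\det B$, which is therefore finite and positive. So $Q_y$ exists and has the correlation functions $D(y,x)/\det B$. By the Schur complement formula these are the determinants of the stated kernel, as in the description of Palm measures in \cite{ST03}. Since $(0,0)$ is the only type, the decomposition of $T_{zw}$ follows from Theorem~\ref{A}.
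\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Apply Proposition~\ref{prop:outer}(i) $p$ times, splitting off $x_1,\dots,x_p$. Then apply Proposition~\ref{prop:outer}(ii) $q$ times, splitting off $x_{p+q},\dots,x_{p+1}$. What remains is a point $\omega$ distributed according to $M^{00}_{z+p,w+q}$. By \eqref{eq:W}, the step for $x_i$ contributes the factor
$$W_{z+p,w+q}(x_i,\omega)^{-1}\prod_j(x_i-x_j)^2,$$
where $x_j$ runs over the points split off later. By Lemma~\ref{lem:Z}(iii), $\alpha_1^+(\omega)=0$ if $p\ge1$, and $\alpha_1^-(\omega)=0$ if $q\ge1$. So the only constraints on $x$ are the stated ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $z'=z+p$ and $w'=w+q$, so that $z'+w'=d$. A signature in $\GT_N$ of type $(0,0)$ for $(z',w')$ has its $N$ particles on the $N+d$ sites $-w'-N,\dots,z'-1$. For $d<0$ there is no such signature, so $M^{00}_{z'w'}=0$, and $M^{pq}_{zw}=0$ by Theorem~\ref{C}.

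Let $d\ge0$. For the parameters $(-w',w')$ we have $f_N=\det^{-w'}$ and $A(-w',w')=1$. So $M^{00}_{-w',w'}$ is the unit mass at $\omega_0$. Consider the part of $M^{00}_{z'w'}$ on which $\iota(\omega)$ has at least $d$ points in $I$. By \eqref{eq:palm} with $k=d$, it is the image of $\Delta(y)^2dy$, $y_1>\dots>y_d$, under $y\mapsto\omega_0\sqcup y$, because $W_{-w',w'}(\cdot,\omega_0)=1$. By Selberg's integral its mass is
$$\prod_{j=0}^{d-1}\frac{j!^3}{(d+j)!}=\frac{\BG(d+1)^4}{\BG(2d+1)}=A(z',w'),$$
so it is all of $M^{00}_{z'w'}$. Finally $W_{z'w'}(x,\omega_0\sqcup y)=\prod_j(x-y_j)^2$ by \eqref{eq:W}, and Theorem~\ref{C} gives the result.
\end{proof}

\end{document}
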